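\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\CD}{\mathcal{D}}\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CP}{\mathcal{P}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fh}{\mathfrak{h}}\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}\newcommand{\fs}{\mathfrak{s}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ind}{\mathrm{Ind}}\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Span}{\mathrm{Span}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bs}{\backslash}
\newcommand{\pair}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

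\begin{document}

\title[Twisted Descent via Cyclic Vectors and Gradings]
{The Twisted Descent Theorem via Cyclic Vectors and Gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Liu, Xu and Zhang (\cite{JLXZ16}) constructed cuspidal
representations of inner forms of $\SO(2n+1)$ by twisting the automorphic
descent of Ginzburg, Rallis and Soudry (\cite{GRS11}). We give a short
proof of all six parts of their main theorem. The local theory is reduced
to the linear algebra of one cyclic subspace, and all the root exchanges
are replaced by one Fourier expansion attached to a grading of the
quadratic space.
\end{abstract}

\maketitle

\section{Introduction}

The correspondence of Jacquet and Langlands (\cite{JL70}) relates cusp forms
on $\GL(2)$ to automorphic forms on quaternion algebras, and Shimizu
(\cite{Sh72}) realized it by theta series. Jiang, Liu, Xu and Zhang
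(\cite{JLXZ16}) found another realization, as the first case of a
construction in every rank. They twist the automorphic descent of
\cite{GRS11} by a character of an anisotropic torus, and so reach odd
orthogonal groups that need not be split.

Their main theorem rests on several substantial results from the general
theory of descent. The purpose of this paper is to prove it directly,
without that theory. We first recall the setting and the statement.

\subsection{The residual representation}
Let $F$ be a number field with adele ring $\BA$, and let $\psi$ be a
nontrivial character of $F\bs\BA$. For an $F$-group $R$ put
$[R]=R(F)\bs R(\BA)$. Let $V=V^+\oplus V_0\oplus V^-$ be a quadratic space
of dimension $4n+2$. Here $V_0$ is the anisotropic plane with form
$\mathrm{diag}(1,\delta)$, and $V^\pm$ are totally isotropic and orthogonal
to $V_0$, with dual bases $e_{\pm1},\dots,e_{\pm2n}$. Put
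$$
H=\SO(V),\qquad V_i^\pm=\Span\{e_{\pm1},\dots,e_{\pm i}\},\qquad
W_i=(V_i^+\oplus V_i^-)^\perp .
$$
The stabilizer of $V^+$ is $P=MU$, with $M=\GL_{2n}\times\SO(V_0)$.

Throughout, $\tau$ is an irreducible unitary cuspidal representation of
$\GL_{2n}(\BA)$ and $\sigma$ is a character of $[\SO(V_0)]$ such that
\begin{equation}\label{hyp}
L(s,\tau,\wedge^2)\text{ has a pole at }s=1,\qquad
L(\tfrac12,\tau\times\sigma)\ne0 .
\end{equation}
In particular $\tau$ is self-dual with trivial central character
(\cite{JS90}). We put $\sigma'=\sigma^{(-1)^n}$.

By \eqref{hyp}, the Eisenstein series $E(h,s,\phi)$ induced from
$\tau|\det|^s\otimes\sigma$ has a simple pole at $s=\frac12$. Its residues
generate an irreducible square-integrable representation
(\cite[Proposition 4.1, Theorem 6.1]{JLZ13}, \cite{M11}). This is the
starting point in \cite{JLXZ16} as well. Let $\CE$ be the space of smooth
vectors of this representation. We use two standard properties of such
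residues (\cite[II.1.7, IV.1]{MW95}).
\begin{itemize}
\item[(E1)] For almost all $v$, the component $\CE_v$ is the unramified
constituent of $\Ind_P^H(\tau_v|\det|^{1/2}\otimes\sigma_v)$.
\item[(E2)] The constant terms of $\CE$ along the stabilizer of a totally
isotropic subspace of dimension $p$ vanish for $0<p<2n$. The constant terms
along $P$ are not all zero, and they lie in the space induced from
$\tau|\det|^{-1/2}\otimes\sigma$.
\end{itemize}

\subsection{Fourier coefficients attached to partitions}
Identify $\fh=\mathrm{Lie}\,H$ with $\wedge^2V$ by
$(a\wedge b)x=\pair{b,x}a-\pair{a,x}b$. The invariant form
$\kappa(\xi,X)=\frac12\mathrm{tr}(\xi X)$ is then given by
$$
\kappa(\xi,a\wedge b)=\pair{\xi a,b}.
$$
Let $C=\exp\fc$ be a unipotent $F$-subgroup, and let $\xi\in\fh(F)$ be
orthogonal to $[\fc,\fc]$. Define
$$
\psi_\xi(\exp X)=\psi(\kappa(\xi,X)),\qquad
f^{C,\xi}(h)=\int_{[C]}f(ch)\psi_\xi^{-1}(c)\ud c .
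$$

A \emph{grading} of $V$ is a decomposition into $F$-subspaces, indexed by
rational degrees, in which two pieces are orthogonal unless their degrees
add up to $0$. It induces a grading of $\fh$. Suppose that $\xi$ is
nilpotent and that its Jordan type has only odd parts. Grade $V$ by the
neutral element of an $\mathfrak{sl}_2$-triple in which $\xi$ has degree
$-2$, and take $C=\exp\fh_{\ge2}$. Then $f^{C,\xi}$ is a \emph{Fourier
coefficient attached to} the partition given by the Jordan type. The same
definition applies to any special orthogonal group.

For $1\le\ell\le2n$, let $N_\ell$ be the unipotent radical of the stabilizer
of $V_1^+\subset\dots\subset V_\ell^+$. Its Lie algebra is
$\fn_\ell=\bigoplus_{i\le\ell}e_i\wedge W_i$. For any $w\in W_\ell(F)$ put
$$
w_i=e_{i+1}\ \ (0\le i<\ell),\qquad w_\ell=w,\qquad
\xi_{\ell,w}=\sum_{i=1}^\ell w_i\wedge e_{-i},\qquad
f^{\ell,w}=f^{N_\ell,\xi_{\ell,w}} .
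$$
Then $\xi_{\ell,w}e_i=w_i$ for $1\le i\le\ell$. The linear form
$\chi_{\ell,w}=\kappa(\xi_{\ell,w},\cdot)$ on $\fn_\ell$ is therefore
\begin{equation}\label{chi}
\chi_{\ell,w}(e_i\wedge x)=\pair{w_i,x}\qquad(x\in W_i).
\end{equation}
We write $\psi_{\ell,w}$ for the corresponding character of $N_\ell$.
Conjugation gives
\begin{equation}\label{conj}
f^{\ell,\gamma^{-1}w}(h)=f^{\ell,w}(\gamma h)\qquad(\gamma\in\SO(W_\ell)(F)).
\end{equation}
For anisotropic $w$, the function $f^{\ell,w}$ is the Bessel coefficient of
\cite{JLXZ16}, attached to $[(2\ell+1)1^{4n-2\ell+1}]$.

\subsection{The twisted descent theorem}
For $\alpha\in F^\times$ put
$$
y_\alpha=e_{2n}-\tfrac\alpha2e_{-2n},\qquad V'=W_n\cap y_\alpha^\perp,\qquad
G=\SO(V')=\SO_{2n+1}^{\delta,\alpha}.
$$
The \emph{twisted descent} $\CD_\alpha$ is the space of restrictions to
$G(\BA)$ of the functions $f^{n,y_\alpha}$, $f\in\CE$. Once it is known to be
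cuspidal, its decomposition is understood, as in \cite{JLXZ16}, to be that of
its closure in $L^2([G])$.

\begin{thm}[{\cite[Theorem 1.2]{JLXZ16}}]\label{main}
Under the hypothesis \eqref{hyp}:
\begin{enumerate}
\item If $n<\ell\le2n$, then $f^{\ell,w}=0$ for all $f\in\CE$ and all
anisotropic $w\in W_\ell$.
\item $\CD_\alpha$ is cuspidal for every $\alpha$.
\item $\CD_\alpha\ne0$ for some $\alpha$. For every such $\alpha$, it is a
direct sum of irreducible cuspidal representations that are nearly
equivalent and pairwise non-isomorphic.
\item Each irreducible summand of $\CD_\alpha$ has weak functorial transfer
$\tau$.
\item Each irreducible summand of $\CD_\alpha$ has a nonzero Fourier
coefficient attached to $[(2n-1)1^2]$.
\item $\CE$ has a nonzero Fourier coefficient attached to
$[(2n+1)(2n-1)1^2]$.
\end{enumerate}
\end{thm}

In \cite{JLXZ16}, Parts (1) and (4) come from the general formula for twisted
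Jacquet modules in \cite[Theorem 5.1]{GRS11}, and Part (2) from the tower
formula \cite[Theorem 7.3]{GRS11}. The nonvanishing takes several long chains
of root exchanges. Part (5) quotes an unfolding from \cite{JZ14}, and Part
(6) an orthogonal analogue of a lemma of \cite{GRS03}. For a related descent
from $\SO_{4n+3}$, Jiang, Liu and Xu (\cite{JLX20}) later derived the
nonvanishing from two general theorems, the comparison of Whittaker models in
\cite{GGS17} and the raising of non-special orbits in \cite{JLS16}. Yan
(\cite{Y26}) treats $\mathrm{GSpin}$ groups and isobaric $\tau$, and also
argues by raising an orbit.

None of these results is used below. We rely on two arguments instead. The
first, Proposition \ref{local}, follows the vectors
$e_1,\xi e_1,\xi^2e_1,\dots$ for an element $\xi$ with $\xi^{2n+1}=0$. It
gives Parts (1) and (4), with no enumeration of double cosets and no
distinction between split and inert places. The second, Proposition
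\ref{expand}, is a single Fourier expansion. Different choices of grading in
it give Part (2), the nonvanishing in Part (3), and Part (6). Part (5) is a
direct unfolding, which is short because $V_0$ is anisotropic.

Besides the facts in \S1.1 and basic spectral theory, the proof of the theorem
quotes three results, each stated where it is needed: the localization
principle of Bernstein and Zelevinsky, the Whittaker expansion of cusp forms
on $\GL_{2n}$ with its standard estimate, and the local uniqueness of Bessel
functionals. The last serves only for multiplicity one, as in \cite{JLXZ16}.

Several ideas are inherited. The use of a degenerate principal series, and
the deduction of cuspidality from the vanishing of deeper coefficients, are
due to Ginzburg, Rallis and Soudry. The idea of playing a Weyl element against
the exponent of $\CE$ is from \cite[\S5]{GJR05} and \cite{JLXZ16}. Models
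attached to arbitrary gradings go back to \cite{MW87}, and varying the grading
is the method of \cite{GGS17} and \cite{GGKPS}. Proposition \ref{expand} is an
elementary relative of the formulas there and of \cite[Lemma 7.1]{GRS11}. The
integral in \S3.2 is a case of those in \cite{GPSR97} and \cite{JZ14}.

Section 2 proves Parts (1) and (2). Section 3 proves Parts (3), (5) and (6),
apart from near equivalence, which follows from Part (4) in Section 4.
Section 5 returns to the Jacquet-Langlands correspondence.

\section{Vanishing and Cuspidality}

\subsection{The Jacquet modules at an unramified place}
The following lemma will be used both locally and globally. Recall that a
parabolic subalgebra of $\fh$ and its nilradical are orthogonal complements of
each other under $\kappa$.

\begin{lem}\label{lift}
Let $k\supset F$ be a field and $\fs\subset\fh(k)$ a subspace. If
$\chi_{\ell,w}$ vanishes on $\fn_\ell\cap\fs$, then there is
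$\xi\in\fs^\perp$ with
\begin{equation}\label{chain}
\xi e_i\in w_i+V_i^+\qquad(1\le i\le\ell).
\end{equation}
In particular $\xi^ie_1\in w_i+V_i^+$ for $0\le i\le\ell$.
\end{lem}

\begin{proof}
Extend $\chi_{\ell,w}$ to a linear form $\kappa(\xi,\cdot)$ on $\fh(k)$ that
vanishes on $\fs$. By \eqref{chi}, $\xi e_i\in w_i+V_i^++V_i^-$. Now
$\pair{\xi e_i,e_i}=0$. For $j<i$ we have $\xi e_j\in V^+$ by induction, so
$\pair{\xi e_i,e_j}=-\pair{e_i,\xi e_j}=0$. Hence the component of $\xi e_i$
in $V_i^-$ is zero.
\end{proof}

Let $v$ be a finite place where the data are unramified and (E1) holds. In
this subsection we work over $k=F_v$. Since $\tau_v$ is self-dual with trivial
central character, its Satake parameter is given by unramified characters
$\mu_1^{\pm1},\dots,\mu_n^{\pm1}$. Let $Q$ be the stabilizer of
$V_2^+\subset V_4^+\subset\dots\subset V_{2n}^+$, whose Levi subgroup is
$\GL_2^n\times\SO(V_0)$. Put
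$$
I=\Ind_Q^H(\mu_1\circ\det\otimes\dots\otimes\mu_n\circ\det\otimes\sigma'_v).
$$
A Weyl element with $n$ sign changes carries the inducing character
$(\mu_i^{\pm1}|\cdot|^{1/2};\sigma_v)$ to
$(\mu_i|\cdot|^{\pm1/2};\sigma'_v)$. Therefore
\begin{equation}\label{sub}
\CE_v\text{ is the unramified constituent of }I .
\end{equation}
Let $J_{\ell,w}$ be the exact functor of
$(N_\ell,\psi_{\ell,w})$-coinvariants.

\begin{prop}\label{local}
\textup{(a)} If $\ell>n$ and $w$ is anisotropic, then $J_{\ell,w}(I)=0$.

\textup{(b)} If $G$ is split over $k$, with Borel subgroup $B$, then
$J_{n,y_\alpha}(I)\cong\Ind_B^G(\mu_1\otimes\dots\otimes\mu_n)$.
\end{prop}

\begin{proof}
We view $I$ as the space of sections of a line bundle on the space of flags
$$
L:\quad0=L_0\subset L_1\subset\dots\subset L_{2n+1}=V,\qquad
\dim L_i=2i,\quad L_i^\perp=L_{2n+1-i}.
$$
Write $N=N_\ell$. The stabilizer $N_L$ is unipotent, so it acts trivially on
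the fibre at $L$. Call $L$ \emph{relevant} if $\psi_{\ell,w}$ is trivial on
$N_L$. By the localization principle \cite[Theorems 6.9 and 6.15]{BZ76},
$J_{\ell,w}$ kills the compactly supported sections over any locally closed
$N$-stable set that contains no relevant flag.

Suppose that $L$ is relevant. Lemma \ref{lift}, applied to the parabolic
subalgebra of $L$, gives $\xi$ satisfying \eqref{chain} and
$\xi L_i\subset L_{i-1}$. Thus $\xi^{2n+1}=0$, whereas
$$
\pair{e_1,\xi^{2\ell}e_1}=\pm\pair{\xi^\ell e_1,\xi^\ell e_1}
=\pm\pair{w,w}\ne0 .
$$
This forces $\ell\le n$, which proves (a).

Now let $\ell=n$ and $w=y_\alpha$, and put $x_a=\xi^ae_1\in L_{2n+1-a}$ for
$0\le a\le2n$. Up to sign, $\pair{x_a,x_b}$ depends only on $a+b$. It vanishes
for $a+b>2n$ because $\xi^{2n+1}=0$. It vanishes for $a+b<2n$ because
$x_0,\dots,x_{n-1}\in V_n^+$ and $x_n\in w+V_n^+$. So
$$
\pair{x_a,x_b}\ne0\iff a+b=2n .
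$$
Hence $S=\Span\{x_0,\dots,x_{2n}\}$ is nondegenerate of dimension $2n+1$. Let
$S_i\subset L_i$ be the span of the last $i$ of these vectors. A vector of
$L_i$ is orthogonal to $x_i,\dots,x_{2n}$, so its orthogonal projection to $S$
lies in $S_i$. Therefore
$$
L_i=S_i\oplus(L_i\cap S^\perp).
$$
The isotropic flag $S_1\subset\dots\subset S_n$ is opposite to
$V_1^+\subset\dots\subset V_n^+$, so an element of $N$ moves it to
$V_1^-\subset\dots\subset V_n^-$. This element preserves
$V_n^++kw\subset S$. It therefore moves $S$ to $V_n^+\oplus kw\oplus V_n^-$
and $S^\perp$ to $V'$. Since $G$ is transitive on the complete isotropic flags
of $V'$, every relevant flag lies in the $GN$-orbit $\CO$ of the flag
$$
L_i=V_i^-\oplus\Span\{z_1,\dots,z_i\}\qquad(i\le n).
$$
Here $z_{\pm1},\dots,z_{\pm n}$ are dual isotropic systems in $V'$ defining
$B$. From now on $L$ is this flag. The orbit $\CO$ is locally closed, so by
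exactness only the compactly supported sections over $\CO$ contribute to
$J_{n,w}(I)$.

The flag $L$ is relevant, since $\xi_{n,w}L_i\subset L_{i-1}$. Its stabilizer
in $GN$ is $BN_L$, as one sees from the images of $L_i\cap(V_n^+)^\perp$ in
$W_n$. Integration over $N_L\bs N$ against $\psi_{n,w}^{-1}$ thus identifies
$J_{n,w}(I)$ with the unnormalized induction from $B$ to $G$ of
$$
t\longmapsto\prod_i\mu_i(t_i)\cdot\delta_L(t)^{1/2}\cdot
\bigl|\det\bigl(\Ad(t);\fn_n/\mathrm{Lie}\,N_L\bigr)\bigr|,
\qquad tz_i=t_iz_i,
$$
where $\delta_L$ is the modulus character of the stabilizer of $L$ in $H$. We
have $\delta_L(t)=\prod|t_i|^{4n-4i+3}$. The determinant of $t$ on $\fn_n$ is
$1$. The nontrivial weight spaces in $\mathrm{Lie}\,N_L$ are spanned by the
$e_j\wedge z_i$ with $i\le j\le n$. So the total exponent of $|t_i|$ is
$$
(2n-2i+\tfrac32)-(n+1-i)=n-i+\tfrac12 ,
$$
which is its exponent in $\delta_B^{1/2}$. This proves (b).
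\end{proof}

The functional $f\mapsto f^{\ell,w}(1)$ on $\CE$ transforms under
$N_\ell(F_v)$ by $\psi_{\ell,w}$. Part (1) of Theorem \ref{main} therefore
follows from \eqref{sub} and Proposition \ref{local}(a).

\subsection{A Fourier expansion attached to a grading}
Fix $1\le\ell\le2n$, a nonzero $w\in W_\ell(F)$, a grading of $V$, and
$\xi\in\fh(F)$ of degree $-2$. Put $\fc=\fh_{>1}$ and $C=\exp\fc$. Since
$[\fc,\fc]\subset\fh_{>2}$, the coefficient $f^{C,\xi}$ is defined. Assume:
\begin{itemize}
\item[(i)] no two degrees occurring in $V$ differ by $1$;
\item[(ii)] $e_{\pm1},\dots,e_{\pm\ell}$ are homogeneous, and $C$ fixes $e_1$;
\item[(iii)] $\xi e_i=w_i$ for $1\le i\le\ell$.
\end{itemize}
Let $C'=\exp\fc'$ be the stabilizer of $w$ in $C\cap\SO(W_\ell)$.

\begin{prop}\label{expand}
Let $f$ be a smooth function on $[H]$ such that
\begin{equation}\label{star}
f^{i,y}=0\ \text{ for all anisotropic }y\in W_i(F),\text{ whenever }
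1\le i\le\ell\text{ and }\deg w_i<0 .
\end{equation}
Put $f'=(f^{\ell,w})^{C',\xi}$.

\textup{(a)} The function $f^{C,\xi}$ vanishes identically on $H(\BA)$ if and
only if $f'$ does.

\textup{(b)} Let $T\subset H$ be an $F$-torus that centralizes $\xi$ and
preserves the grading and the lines through $e_{\pm1},\dots,e_{\pm\ell}$. If
$t\in T(\BA)$ and $f'(th)=\lambda f'(h)$ for all $h$, then
$$
f^{C,\xi}(th)=\lambda\,
\bigl|\det\bigl(\Ad(t);\fc/(\fc\cap\fn_\ell+\fc')\bigr)\bigr|\,f^{C,\xi}(h).
$$
\end{prop}

Condition \eqref{star} is empty when $w$ is anisotropic, since then
$\deg w=0$.

\begin{proof}
Let $C_i=C\cap\SO(W_i)$, let $C_i'$ be the stabilizer of $w_i$ in $C_i$, and
put $f_i=(f^{i,w_i})^{C_i',\xi}$. With the convention $f^{0,e_1}=f$, we have
$f_0=f^{C,\xi}$ by (ii), and $f_\ell=f'$. We claim that for $1\le i\le\ell$
\begin{equation}\label{step}
f_{i-1}(h)=\int_{C_i'(\BA)\bs C_i(\BA)}f_i(ch)\psi_\xi^{-1}(c)\ud c,
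\end{equation}
with absolute convergence.

Let $d=\deg w_i=\deg e_i-2$. The stabilizer of $e_i$ in $\SO(W_{i-1})$ is
$\exp(e_i\wedge W_i)\rtimes\SO(W_i)$. Hence
\begin{equation}\label{semi}
C_{i-1}'=\exp(e_i\wedge A)\rtimes C_i,\qquad A=(W_i)_{>-d-1}.
\end{equation}
By (i), the orthogonal complement of $A$ in $W_i$ is
$A^\perp=(W_i)_{>d+1}$. The function
$x\mapsto f^{i-1,e_i}(\exp(e_i\wedge x)h)$ on $[W_i]$ has Fourier coefficients
$f^{i,y}(h)$, $y\in W_i(F)$. So
\begin{equation}\label{sum}
f_{i-1}(h)=\int_{[C_i]}\ \sum_{y\in w_i+A^\perp}f^{i,y}(ch)\,
\psi_\xi^{-1}(c)\ud c .
\end{equation}
This converges absolutely, as $f$ is smooth and $[C_i]$ is compact.

Only those $y$ with $\pair{y,y}=\pair{w_i,w_i}$ contribute. Indeed, if $d\ge0$
this equality holds for all $y\in w_i+A^\perp$, by degrees. If $d<0$, then
$w_i$ is isotropic and \eqref{star} removes the other terms.

These $y$ form one orbit of $C_i(F)$. The set is clearly stable. Choose
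$b\in W_i$ of degree $-d$ with $\pair{b,w_i}=1$. For $y=w_i+a$ with
$a\in A^\perp$, the element $a\wedge b$ lies in $\mathrm{Lie}\,C_i$, and
$$
\exp(a\wedge b)\,w_i=y-\tfrac12\bigl(\pair{y,y}-\pair{w_i,w_i}\bigr)b .
$$
To check this, note that $\pair{a,b}=0$, that $\pair{b,b}=0$ if $d\ne0$, and
that $\pair{a,a}=\pair{a,w_i}=0$ if $d=0$. By \eqref{conj}, the sum in
\eqref{sum} is now
$\sum_{\gamma\in C_i'(F)\bs C_i(F)}f^{i,w_i}(\gamma ch)$, and unfolding gives
\eqref{step}.

For $x\in W_i(\BA)$, formula \eqref{step} gives
$$
f_{i-1}(\exp(e_i\wedge x)h)=\int_{C_i'(\BA)\bs C_i(\BA)}
\psi(\pair{x,c^{-1}w_i})\,f_i(ch)\psi_\xi^{-1}(c)\ud c .
$$
The right side is the Fourier transform of the finite measure
$f_i(ch)\psi_\xi^{-1}(c)\ud c$, carried to $W_i(\BA)$ by the continuous
injection $c\mapsto c^{-1}w_i$. A finite measure is determined by its Fourier
transform. So $f_{i-1}=0$ if and only if $f_i=0$, which proves (a).

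In \eqref{step}, the substitution $c\mapsto tct^{-1}$ contributes the factor
$|\det\Ad(t)|$ on $\mathrm{Lie}\,C_i/\mathrm{Lie}\,C_i'$. By \eqref{semi}, the
sum of these $T$-modules over $i$ is isomorphic to
$\fc/(\fc\cap\fn_\ell+\fc')$. This proves (b).
\end{proof}

\subsection{Cuspidality of the descent}

\begin{prop}[Part (2) of Theorem \ref{main}]\label{cusp}
The space $\CD_\alpha$ consists of rapidly decreasing cuspidal functions.
\end{prop}

\begin{proof}
Put $w=y_\alpha$ and $\xi=\xi_{n,w}$. Let $Y,Y^*\subset V'$ be nonzero totally
isotropic subspaces in duality, and let $U_Y$ be the unipotent radical of the
stabilizer of $Y$ in $G$. For $r=2n$ and $r=2n+2$, grade $V$ by
$$
\deg e_{\pm i}=\pm(2n+2-2i)\ \ (i\le n),\qquad\deg Y=r,\qquad\deg Y^*=-r,
$$
with degree $0$ on the orthogonal complement of these spaces. Let $C$ and
$\widetilde C$ be the respective groups $\exp\fh_{>1}$. For the first grading
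$C'=U_Y$, and $\psi_\xi$ is trivial on it. By Proposition \ref{expand}(a), the
constant term of $f^{n,w}$ along $U_Y$ vanishes if $f^{C,\xi}=0$.

Comparing degrees gives $\widetilde C=C\rtimes\exp(Y\wedge e_{-1})$. Fourier
expansion along the second factor gives
$$
f^{C,\xi}=\sum_{z^*\in Y^*(F)}f^{\widetilde C,\ \xi+e_1\wedge z^*}.
$$
The group $\widetilde C$ contains the unipotent radical of the stabilizer of
$Y$ in $H$, and $\psi_\xi$ is trivial there because $\xi Y=0$. Since
$\dim Y\le n<2n$, the term $z^*=0$ vanishes by (E2).

If $z^*\ne0$, choose $z\in Y$ with $\pair{z,z^*}=1$. In the second grading,
$z$ has the largest degree, and $\xi+e_1\wedge z^*$ has degree $-2$ and acts
by
$$
z\mapsto e_1\mapsto\dots\mapsto e_n\mapsto w .
$$
By Witt's theorem, an element of $H(F)$ carries $z,e_1,\dots,e_n$ and their
duals $z^*,e_{-1},\dots,e_{-n}$ to $e_1,\dots,e_{n+1}$ and their duals. After
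this conjugation, Proposition \ref{expand}(a) applies with $\ell=n+1$, and the
term vanishes by Part (1).

Thus the functions in $\CD_\alpha$ are cuspidal. They have uniform moderate
growth, so they are rapidly decreasing (\cite[I.2]{MW95}).
\end{proof}

It follows that the closure of $\CD_\alpha$ lies in the cuspidal part of
$L^2([G])$, and is a direct sum of irreducible cuspidal representations.

\section{Nonvanishing of Certain Fourier Coefficients}

\subsection{Two gradings associated to the partition $[(2n)^21^2]$}
The constant term along $P$ leads to the partition $[(2n)^21^2]$. This
partition is special in type $D$, its transpose $[4\,2^{2n-1}]$ being
symplectic. It is the exponent of $\CE$ that will force a larger one.

\begin{prop}[Nonvanishing in Part (3) of Theorem \ref{main}]\label{nonzero}
There is $\alpha\in F^\times$ with $\CD_\alpha\ne0$.
\end{prop}

\begin{proof}
Suppose not. By Witt's theorem, every anisotropic vector of $W_n(F)$ is
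conjugate under $\SO(W_n)(F)$ to some $y_\alpha$. Since $\CE$ is stable under
right translation, \eqref{conj} and Part (1) give
\begin{equation}\label{none}
f^{i,y}=0\quad\text{for all }f\in\CE,\ i\ge n\text{ and anisotropic }y\in W_i(F).
\end{equation}
Take $\ell=2n-1$, $w=e_{2n}$ and
$\xi=\xi_{\ell,w}=\sum_{i<2n}e_{i+1}\wedge e_{-i}$. As $V_0$ is anisotropic,
$$
f^{\ell,w}=\sum_{y\in V_0(F)}f^{2n,y}=f^{2n,0}.
$$
This is the Whittaker coefficient on $\GL_{2n}$ of the constant term of $f$
along $P$. By (E2) and the genericity of $\tau$, we can fix $f$ for which it
is nonzero. Let $m(t)$ act by $t^{\pm1}$ on $V^\pm$ and trivially on $V_0$.
Since $\delta_P(m(t))=|t|^{4n^2+2n}$ and $\tau$ has trivial central character,
(E2) gives
\begin{equation}\label{exponent}
f^{\ell,w}(m(t)h)=|t|^{2n^2+n}\,|t|^{-n}f^{\ell,w}(h)=|t|^{2n^2}f^{\ell,w}(h).
\end{equation}

Consider the two gradings
$$
\deg_\pm e_i=-\deg_\pm e_{-i}=2n+1-2i\pm\tfrac14\quad(1\le i\le2n),
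\qquad\deg_\pm V_0=0,
$$
and their groups $C_\pm=\exp\fc_\pm$. Both satisfy (i)--(iii); the group
$C_\pm$ fixes $e_1$ because no degree exceeds $\deg_\pm e_1+\frac12$. We have
$\deg_\pm w_i<0$ exactly when $i\ge n$, so \eqref{none} gives \eqref{star}.
Also $\fc_\pm\cap\mathrm{Lie}\,P\subset\fn_\ell$, because
$e_i\wedge e_{-j}$ for $i\ge j$, $\wedge^2V_0$ and $e_{2n}\wedge V_0$ have
degree at most $0$. In particular $C_\pm'$ is trivial. By Proposition
\ref{expand}(a), the functions $f_\pm=f^{C_\pm,\xi}$ are nonzero.

A complement to $\fc_\pm\cap\fn_\ell$ in $\fc_\pm$ is spanned by
\begin{itemize}
\item the $n^2-n$ vectors $e_{-i}\wedge e_{-j}$ with $i<j$ and $i+j>2n+1$, on
which $m(t)$ acts by $t^{-2}$;
\item the planes $e_{-i}\wedge V_0$ with $i\ge n+2$ for $\fc_+$, and with
$i\ge n+1$ for $\fc_-$, on which $m(t)$ acts by $t^{-1}$.
\end{itemize}
The determinants of $m(t)$ are thus $t^{2-2n^2}$ and $t^{-2n^2}$. By
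\eqref{exponent} and Proposition \ref{expand}(b),
\begin{equation}\label{two}
f_+(m(t)h)=|t|^2f_+(h),\qquad f_-(m(t)h)=f_-(h).
\end{equation}

Define $\omega$ by $\omega e_{\pm i}=(-1)^ie_{\mp(2n+1-i)}$ and
$\omega|_{V_0}=1$. It lies in $H(F)$, since $\dim V^+$ is even. It commutes
with $\xi$, inverts $m(t)$, and carries $\deg_+$ to $\deg_-$. As $f$ is left
$H(F)$-invariant, $f_+(h)=f_-(\omega h)$. Hence
$$
f_+(m(t)h)=f_-(m(t)^{-1}\omega h)=f_+(h)\qquad(t\in\BA^\times).
$$
This contradicts \eqref{two}, because $f_+\ne0$.
\end{proof}

\subsection{Fourier coefficients attached to the partition $[(2n-1)1^2]$}
Put $w=y_\alpha$, $w'=y_{-\alpha}\in V'$ and
$Y=\Span\{e_{n+1},\dots,e_{2n-1}\}$. Let $Z\subset\GL(Y)$ be the upper
unitriangular group, let $U_Y$ be the unipotent radical of the stabilizer of
$Y$ in $G$, and put
$$
N'=ZU_Y,\qquad
\xi'=\sum_{j=n+1}^{2n-2}e_{j+1}\wedge e_{-j}+w'\wedge e_{-(2n-1)} .
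$$
For $n=1$ we take $N'=1$ and $\xi'=0$. For a smooth function $\varphi$ on
$[G]$, the coefficient $\varphi^{N',\xi'}$ is attached to $[(2n-1)1^2]$. The
Bessel period of $\varphi$ is
$$
\CP(\varphi)=\int_{[\SO(V_0)]}\varphi^{N',\xi'}(t)\,\sigma'(t)^{-1}\ud t .
$$

\begin{prop}[Part (5) of Theorem \ref{main}]\label{period}
The period $\CP$ is nonzero on the smooth vectors of every irreducible
subrepresentation $\pi$ of the closure of $\CD_\alpha$.
\end{prop}

\begin{proof}
Suppose that $\CP$ vanishes on $\pi$, and let $\varphi\in\pi$ be a cusp form.
We show that
\begin{equation}\label{zeta}
\int_{[G]}E^{n,w}(g,s,\phi)\overline{\varphi(g)}\ud g=0
\qquad(\Re(s)\gg0)
\end{equation}
for every $\phi$. Since $\varphi$ is rapidly decreasing, we may then continue
in $s$ and take the residue at $s=\frac12$. The residues are dense in $\CE$,
so $\pi$ is orthogonal to $\CD_\alpha$, which is absurd.

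Write $E=\sum_X\phi_X$, where $X$ runs over the totally isotropic
$F$-subspaces of dimension $2n$. Here $\phi_X(h)$ is the value of the section
at $\gamma h$, for $\gamma\in H(F)$ with $\gamma X=V^+$. Put $N=N_n$ and
$R=GN$, and let a subscript $X$ denote a stabilizer. The integral \eqref{zeta}
is the absolutely convergent sum, over the $R(F)$-orbits of $X$, of
\begin{equation}\label{term}
\int_{R_X(F)\bs R(\BA)}\phi_X(ug)\,\psi_{n,w}^{-1}(u)\overline{\varphi(g)}
\ud u\ud g .
\end{equation}
This term factors through
$\phi_X^\psi(h)=\int_{[N_X]}\phi_X(uh)\psi_{n,w}^{-1}(u)\ud u$. We first show
that $\phi_X^\psi\ne0$ for at most one orbit.

Suppose that $\phi_X^\psi\ne0$. Then $\psi_{n,w}$ is trivial on the
intersection of $N$ with the unipotent radical of $H_X$. Lemma \ref{lift}
gives $\xi$ satisfying \eqref{chain} and $\xi X\subset X$. Any nonzero vector
of $V_n^+$ is sent by a power of $\xi$ into $F^\times w+V_n^+$, which consists
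of anisotropic vectors. So $X\cap V_n^+=0$. As $X^\perp/X$ is anisotropic,
also $X^\perp\cap V_n^+=0$. Hence $X$ contains a subspace in duality with
$V_n^+$, which we can move to $V_n^-$ by $N(F)$. Then
$$
X=V_n^-\oplus\bar X,\qquad\bar X\subset W_n,\qquad\dim\bar X=n .
$$
The group $\exp(V_n^+\wedge\bar X)\subset N_X$ acts on $X$ as the unipotent
radical of the stabilizer of $\bar X$ in $\GL(X)$. If $\bar X\perp w$, then
$\psi_{n,w}$ is trivial on this group, and $\phi_X^\psi=0$ by the cuspidality
of $\tau$. So $\bar X$ is spanned by $\bar X\cap V'$, of dimension $n-1$, and
a vector $w+x$. Here $x\in V'$ is orthogonal to $\bar X\cap V'$, and
$\pair{x,x}=\alpha$. By Witt's theorem, $G(F)$ moves the pair
$(\bar X\cap V',x)$ to $(Y,w')$. Since $w+w'=2e_{2n}$, we are left with
$$
X=\Span\{e_{n+1},\dots,e_{2n},e_{-n},\dots,e_{-1}\},\qquad
R_X=\bigl(\GL(Y)\times\SO(V_0)\bigr)U_YN_X .
$$

Identify $\GL(X)$ with $\GL_{2n}$ by this ordered basis. We have
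$\mathrm{Lie}\,N_X=\bigoplus_{i\le n}e_i\wedge(W_i\cap X)$, so $N_X$ is the
standard unipotent radical of type $(n,1,\dots,1)$. The group $N'$ acts on $X$
through the full unitriangular group of the upper left $n\times n$ block. The
characters $\psi_{n,w}$ of $N_X$ and $\psi_{\xi'}$ of $N'$ together define a
generic character of the unitriangular group of $\GL(X)$. For the entry
$(n-1,n)$ this uses $\pair{x,w'}=2\pair{x,e_{2n}}$ for $x\in V'$, and for the
entry $(n,n+1)$ it uses $\pair{w,e_{2n}}\ne0$. Let $\CW$ be the corresponding
Whittaker coefficient of $\phi_X$. Then
$$
\CW(tuh)=\sigma'(t)\psi_{\xi'}(u)\CW(h)\qquad
(t\in\SO(V_0)(\BA),\ u\in N'(\BA)).
$$

We use two standard facts from the Rankin-Selberg theory of
$\GL_{2n}\times\GL_{n-1}$ (see \cite[Lectures 4 and 5]{C04}). The expansion of
Piatetski-Shapiro and Shalika gives
$$
\phi_X^\psi(h)=\sum_{\gamma\in Z(F)\bs\GL(Y)(F)}\CW(\gamma h).
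$$
Also, there is $s_0$ such that $W(\mathrm{diag}(a,I_{n+1}))|\det a|^{s}$ is
integrable over $Z(\BA)\bs\GL_{n-1}(\BA)$ for $\Re(s)>s_0$ and every Whittaker
function $W$ of $\tau$.

In \eqref{term}, integrate first over $[R_X]$ and insert the expansion. The
inner integral at the point $ug$ becomes
$$
\psi_{n,w}^{-1}(u)\int_{Z(\BA)\bs\GL(Y)(\BA)}
\CW(aug)\,\overline{\CP(\pi(ag)\varphi)}\,|\det a|^{c}\ud a,
$$
where the constant $c$ comes from the Haar measures. For $\Re(s)\gg0$ this is
justified by the second fact, since $\varphi$ is bounded. The integrand is
zero, which proves \eqref{zeta}.
\end{proof}

\subsection{Parts (3) and (6) of Theorem \ref{main}}

\begin{prop}[Multiplicity one in Part (3) of Theorem \ref{main}]\label{mult}
The closure of $\CD_\alpha$ is multiplicity free.
\end{prop}

\begin{proof}
An irreducible admissible representation of $G(F_v)$ has, up to scalars, at
most one functional that transforms under $(\SO(V_0)N')(F_v)$ by
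$\sigma'_v\psi_{\xi'}$. At archimedean places this refers to continuous
functionals on Casselman-Wallach representations. See \cite{AGRS10},
\cite{W12} and \cite[\S15]{GGP12} for finite $v$, and \cite{SZ12} and
\cite{JSZ10} for infinite $v$.

Suppose that $\iota:\pi_1\to\pi_2$ is an isomorphism between two orthogonal
irreducible summands. By this uniqueness and Proposition \ref{period},
$\CP\circ\iota=c\,\CP$ on $\pi_1$ for some scalar $c$. Then $\CP$ vanishes on
the irreducible subrepresentation
$\{\iota\varphi-c\varphi:\varphi\in\pi_1\}$, contrary to Proposition
\ref{period}.
\end{proof}

\begin{prop}[Part (6) of Theorem \ref{main}]
Some $f\in\CE$ has a nonzero Fourier coefficient attached to
$[(2n+1)(2n-1)1^2]$.
\end{prop}

\begin{proof}
Choose $\alpha$ with $\CD_\alpha\ne0$ and keep the notation of \S3.2. The
element $\xi=\xi_{n,w}+\xi'$ has a Jordan block of size $2n+1$ through $w$ and
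one of size $2n-1$ through $w'$, and it kills $V_0$. A neutral grading for it
is
$$
\deg e_{\pm i}=\begin{cases}\pm(2n+2-2i),&i\le n,\\
\pm(4n-2i),&i>n,\end{cases}\qquad\deg V_0=0 .
$$
So $f^{C,\xi}$ is attached to the required partition. Proposition
\ref{expand}(a) applies with $\ell=n$ and $C'=N'$. It shows that
$f^{C,\xi}\ne0$ as soon as $(f^{n,w})^{N',\xi'}\ne0$. Such an $f$ exists by
Proposition \ref{period}, because $\varphi\mapsto\varphi^{N',\xi'}$ is
continuous from $L^2([G])$ to $L^2_{\mathrm{loc}}(G(\BA))$.
\end{proof}

\section{The Functorial Transfer}

\begin{prop}[Part (4) of Theorem \ref{main}]
Let $\pi$ be an irreducible summand of $\CD_\alpha$. For almost all $v$, the
inclusion $\mathrm{Sp}_{2n}(\mathbb C)\subset\GL_{2n}(\mathbb C)$ takes the
Satake parameter of $\pi_v$ to that of $\tau_v$.
\end{prop}

\begin{proof}
Take $v$ as in \S2.1, with $G$ split over $F_v$ and $\pi_v$ unramified. Send
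$f\in\CE$ to the orthogonal projection of $f^{n,y_\alpha}|_{G(\BA)}$ to $\pi$.
This map is nonzero and $G(F_v)$-equivariant, and it transforms under
$N_n(F_v)$ by $\psi_{n,y_\alpha}$. So $\pi_v$ is a quotient of
$J_{n,y_\alpha}(\CE_v)$. By \eqref{sub} and Proposition \ref{local}(b), it is
the unramified constituent of $\Ind_B^G(\mu_1\otimes\dots\otimes\mu_n)$. Its
parameter is therefore given by $\mu_1^{\pm1},\dots,\mu_n^{\pm1}$.
\end{proof}

In particular the summands of $\CD_\alpha$ are nearly equivalent. With
Propositions \ref{nonzero} and \ref{mult} this gives Part (3), and the proof
of Theorem \ref{main} is complete.

\section{The Case of $n=1$}

We close with the application to quaternion algebras in
\cite[\S5]{JLXZ16}. Let $n=1$ and $F'=F(\sqrt{-\delta})$, and let $\eta$ be the
quadratic character of $F'/F$. Then $G\cong\mathrm{PD}_\alpha^\times$, where
$\mathrm D_\alpha$ is the quaternion algebra $(-\delta,-\alpha)_F$.

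As in \cite{JLXZ16}, we take as known the Jacquet-Langlands transfer
$\mathrm{JL}$, with strong multiplicity one. We also use the following
consequence of \cite{W85}, \cite{T83} and \cite{S93}. Let $\mathrm D\supset F'$
be a quaternion algebra, and let $\pi$ be an infinite-dimensional irreducible
cuspidal representation of $\mathrm{PD}^\times(\BA)$, with
$\mathrm{JL}(\pi)=\tau$. If $\pi$ has a nonzero toric period against $\sigma$,
then $L(\frac12,\tau\times\sigma)\ne0$, and
\begin{equation}\label{eps}
\mathrm D\text{ is ramified at }v\iff
\varepsilon(\tfrac12,\tau_v\times\sigma_v,\psi_v)\,\eta_v(-1)=-1 .
\end{equation}

\begin{cor}
Let $n=1$. Then $\CD_\alpha\ne0$ if and only if $\mathrm D_\alpha$ satisfies
\eqref{eps}, and these $\alpha$ form one coset of the norms from $F'^\times$.
For them, $\CD_\alpha$ is irreducible and $\mathrm{JL}(\CD_\alpha)=\tau$.
Every infinite-dimensional irreducible cuspidal representation $\pi$ of
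$\mathrm{PD}^\times(\BA)$, with $\mathrm D\supset F'$, arises in this way.
\end{cor}

\begin{proof}
Suppose that $\CD_\alpha\ne0$. By Parts (3) and (4) and strong multiplicity
one, $\CD_\alpha$ is irreducible with transfer $\tau$. By Proposition
\ref{period}, $\mathrm D_\alpha$ satisfies \eqref{eps}, and this determines
$\alpha$ modulo norms.

Let $\nu$ be the norm of $z\in F'^\times$. Let $\beta$ be the similitude of
$V$ that acts by $1$, $z$ and $\nu$ on $V^+$, $V_0\cong F'$ and $V^-$. It
normalizes $P$ and centralizes $M$, so the map $f\mapsto f_\beta$, with
$f_\beta(h)=f(\beta h\beta^{-1})$, preserves $\CE$. Since
$(f_\beta)^{1,y_\alpha}(h)=f^{1,y_{\nu\alpha}}(\beta h\beta^{-1})$, the whole
coset occurs.

Finally, since $[\SO(V_0)]$ is compact, a given $\pi$ has a nonzero period
against some $\sigma$. Then $\tau=\mathrm{JL}(\pi)$ and $\sigma$ satisfy
\eqref{hyp}, and $\mathrm D$ satisfies \eqref{eps}. So the nonzero descent
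lives on $\mathrm{PD}^\times$ and has the same transfer as $\pi$. It is
therefore $\pi$.
\end{proof}

\end{document}
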